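\documentclass{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\spn}{span}

\title{All faces of the contact polytope of the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the faces of every dimension of the convex hull of the shortest vectors of the Leech lattice. The proper faces which are not simplices form exactly $8225$ orbits, and their dimensions range from $13$ to $23$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the Leech lattice and let $\Min$ be the set of its $196560$ vectors of norm (squared length) $4$. The convex hull $C$ of $\Min$ is the \textit{contact polytope} of $\Lambda$. We write $\Co_0$ for the orthogonal group of $\Lambda$ and $\Co_\infty$ for its group of affine isometries. A \textit{face} always means a nonempty proper face of $C$, and we identify it with its set of vertices.

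Dutour Sikiri\'c, Sch\"urmann and Vallentin \cite{DSV} showed by computer that the facets of $C$ form $232$ orbits under $\Co_0$. Of these, $164$ correspond to vertices of the Voronoi cell of $\Lambda$ and $68$ are additional. Some highly symmetric faces had been found by Ballinger et al.\ \cite{BBCGKS}, and Borodachov et al.\ \cite{BBDHSS} study them as spherical codes. We know of no earlier classification of the faces of lower dimension.

In this paper we treat all dimensions. Join distinct points $\lambda,\mu\in\Lambda$ by $\frac12\|\lambda-\mu\|^2-2$ edges, so that every subset of $\Lambda$ becomes a \textit{diagram}. Thus $\Min$ consists of the nonzero points not joined to $0$. A diagram is \textit{spherical} if its components are Dynkin diagrams $a_n$, $d_n$, $e_n$. It is \textit{affine} if it is one of the connected extended diagrams $A_n$, $D_n$, $E_n$, which have $n+1$ nodes. For $J\subset\Lambda$ let $J^\perp$ be the set of points outside $J$ which are joined to no point of $J$.

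\begin{theorem}\label{th:all}
A nonempty set $S\subset\Min$ is a face if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is spherical.
\item[(b)] $S=J^\perp\cup T$, where $J$ is a connected spherical or affine diagram with $0\in J$ and $|J|\ge2$, and $T$ is any subset of $J\cap\Min$.
\item[(c)] $S$ is a subset of one of the facets listed in Proposition~\ref{pr:irr}. These are simplices and form $13$ orbits.
\end{enumerate}
\end{theorem}

The points of $\Lambda$ nearest to a deep hole form a disjoint union of affine diagrams, which we simply call a \textit{hole}. Holes decide which faces are simplices, and they allow us to enumerate all the others.

\begin{theorem}\label{th:count}
\begin{enumerate}
\item[(i)] The faces which are not simplices are exactly the sets $J^\perp\cup T$ in \textup{(b)} for which $J$ lies in a hole with at least three components. Such a face determines $J$ and $T$, and has dimension $25-|J|+|T|$.
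\item[(ii)] These faces form $8225$ orbits under $\Co_0$, distributed as follows.
\end{enumerate}
\[
\begin{array}{c|ccccccccccc}
\text{dimension}&13&14&15&16&17&18&19&20&21&22&23\\ \hline
\text{orbits}&1&16&109&421&1025&1736&2027&1661&888&294&47
\end{array}
\]
In particular, every face of dimension at most $12$ is a simplex.
\end{theorem}

For example, $J=a_2$ gives the facets with $552$ vertices, and $J=a_3$ with $0$ in the middle gives the ridges with $100$ vertices; both appear in \cite{BBCGKS}. The smallest face which is not a simplex comes from $J=A_{11}$ and has diagram $D_7E_6$. The faces which are simplices are described by Theorem~\ref{th:all}, but we do not count their orbits.

We use Conway's identification of $\Lambda$ with the simple roots of $\mathrm{II}_{25,1}$ \cite[Chapter 27]{CS}. The sets $J^\perp$ were used by Conway and Sloane \cite[Chapter 28]{CS} and by Borcherds \cite{B87} to study Lorentzian lattices. Lemma~\ref{le:sph} and the main step of Lemma~\ref{le:hole} are standard in Vinberg's theory of acute-angled polyhedra \cite{V}. That theory describes the faces of the polar polytope which meet hyperbolic space or its boundary. Our task is to control the faces which lie outside. Theorems~\ref{th:all} and~\ref{th:count}(i) are independent of \cite{DSV}, while Theorem~\ref{th:count}(ii) uses the number $68$ once.

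Section~\ref{sec:sph} deals with the spherical faces and Section~\ref{sec:non} with the others. The orbits are counted in Section~\ref{sec:count}.

\section{Spherical faces}\label{sec:sph}

For a Niemeier lattice $N$, the triples $(y;h,t)$ with $y\in N$, $h,t\in\mathbb Z$ and norm $y^2-2ht$ form a copy of $\mathrm{II}_{25,1}$. Take $N=\Lambda$ and $w=(0;0,1)$, and identify $\lambda\in\Lambda$ with $(\lambda;1,\lambda^2/2-1)$. These are all the vectors $r$ with $r^2=2$ and $r\cdot w=-1$, and we call them \textit{roots}. Distinct roots $r,r'$ are joined by $-r\cdot r'$ edges. The group $\Co_\infty$ is the stabilizer of $w$. We write $o$ for the root belonging to $0\in\Lambda$.

In the real span of $\mathrm{II}_{25,1}$ put
\[
K=\{x: x\cdot o=0,\ x\cdot r\le0\text{ for all }r\in\Min\},\qquad S(x)=\{r\in\Min:x\cdot r=0\}.
\]
A vector orthogonal to $o$ has the form $x=(v;\sigma,\sigma)$ with $\sigma=-x\cdot w$, and its product with $(\lambda;1,1)\in\Min$ is $v\cdot\lambda-2\sigma$. Hence $\sigma>0$ on $K\setminus\{0\}$, and $K$ is the cone over the polar polytope $C^*=\{v:v\cdot\lambda\le2\text{ for all }\lambda\in\Min\}$. The ray through $x$ corresponds to the point $v/\sigma$, and
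\begin{equation}\label{eq:norm}
\|v/\sigma\|^2=2+x^2/\sigma^2 .
\end{equation}

The faces are the nonempty sets $S(x)$ with $0\neq x\in K$. A face $S$ has dimension $\operatorname{rank}S-1$, so it is a simplex if and only if its roots are linearly independent. Its dual face $K_S=\{x\in K:S\subset S(x)\}$ has dimension $24-\dim S$. The relative interior of $K_S$ consists of the $x\in K$ with $S(x)=S$.

\begin{lemma}\label{le:sph}
Every nonempty spherical set $S\subset\Min$ is a face and a simplex.
\end{lemma}

\begin{proof}
The diagram $J=S\cup\{o\}$ is spherical. Its Gram matrix is therefore invertible, with nonnegative inverse. So there are $c_\alpha\geq0$ such that $x=w+\sum_{\alpha\in J}c_\alpha\alpha$ is orthogonal to $J$. Every other root $r$ has $x\cdot r\le-1$.
\end{proof}

\section{Non-spherical faces}\label{sec:non}

\subsection{Deep holes}

We need the following known facts; see \cite[Chapters 16, 23, 24, 26]{CS}, \cite{B85}, and the summary in \cite[Sections 4, 5]{Sh}.

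\smallskip
\noindent(H1) Every affine diagram in $\Lambda$ is a component of a unique hole $R$. Under $\Co_\infty$ there is one orbit of holes for each of the $23$ Niemeier lattices $N$ with roots, and $R$ is the extended Dynkin diagram of $N$. Let $m_\alpha$ be the usual marks. The sum $\sum m_\alpha\alpha$ over a component is an isotropic vector $\delta$ which is the same for all components. The \textit{height} $-r\cdot\delta$ of a root $r$ is zero if $r\in R$ and positive otherwise.

\smallskip
\noindent(H2) Let $H$ be the Coxeter number and $\rho$ the Weyl vector of $N$. There are coordinates $(y;h,t)$ with $y\in N$ in which $\delta=(0;0,1)$ and $w=(\rho;H,H+1)$. In them, $R$ consists of the vectors $(-\beta;0,0)$ and $(\theta;0,1)$, where $\beta$ runs over the simple roots and $\theta$ over the highest roots of $N$.

\smallskip
\noindent(H3) The roots of height $1$, called \textit{glue roots}, correspond to the words of the glue code of $N$. A glue root is joined to one node of each component, namely the node of mark $1$ given by the entry of its word. Two glue roots are unjoined if the difference of their words has minimal norm $4$, and joined if it has minimal norm $6$. A node of $R$ is \textit{glued} if it is joined to a glue root.

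The holes with two components, with generators of their codes, are
\[
A_{12}^2\ [1,5],\quad A_{15}D_9\ [2,1],\quad A_{17}E_7\ [3,1],\quad D_{12}^2\ [s,v],[v,s],\quad D_{16}E_8\ [s,0].
\]
Here $v$ is the vector class of $D_n$ and $s,c$ are the spinor classes. We label $D_n$ by a chain $c_1,\dots,c_{n-3}$, with leaves $p,p'$ at $c_1$ and leaves $q,q'$ at $c_{n-3}$. In holes with at least two components all nodes of mark $1$ are glued, except in three \textit{special} components. In $A_{15}$ every second node is glued, in $A_{17}$ every third, and in $D_{16}$ only $p$ and $q$.

\smallskip
\noindent(H4) The stabilizer of $R$ in $\Co_\infty$ is generated by the glue code, acting by translations, and by the automorphisms of $N$ which fix $\rho$. Suppose $R$ has at least two components. Then \cite[Table 16.1]{CS} gives the following. The stabilizer is transitive on components of equal type. The stabilizer of a component induces all those automorphisms of it which preserve the set of glued nodes, except in $D_8^3$ and $D_{12}^2$. There it induces the Klein four-group, acting simply transitively on the leaves.

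(The code and the opposition involution suffice except for the components $D_{2n}$ with $2n\le12$. In $D_4^6$ and $A_5^4D_4$ the classes $v,s,c$ can be permuted arbitrarily. In $D_6^4$, $A_9^2D_6$ and $D_{10}E_7^2$ a transposition of two other components exchanges $s$ and $c$. In $D_8^3$ and $D_{12}^2$ the code distinguishes $c$.)

\smallskip
We also need two estimates. For a root $r$ of height $h$, the vector $d=r-(h/H)w$ has norm $2+2h/H$ and is orthogonal to $\delta$. The form is positive semidefinite on the orthogonal complement of $\delta$. So if $x\cdot\delta=0$ and $\sigma=-x\cdot w>0$, the Cauchy--Schwarz inequality for $x\cdot d=x\cdot r+h\sigma/H$ gives
\begin{equation}\label{eq:cs}
x\cdot r<0\quad\text{whenever}\quad \frac{x^2}{\sigma^2}<\frac{h^2}{2H(H+h)}.
\end{equation}

Modulo $\delta$ we have $d=y-h\rho/H$, and we may project this vector to a component $A_{H-1}$. The vertices of the alcove of $A_{H-1}$ have squared distance $(H^2-1)/(12H)$ from its point $\rho/H$. Two vertices which are $e$ steps apart in the cycle have squared distance $e(H-e)/H$. Hence
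\begin{align}
h^2\,\frac{H^2-1}{12H}&\le2+\frac{2h}H&&\text{if $r$ is joined to only one node of $A_{H-1}$,}\label{eq:one}\\
\frac{H^2-1}{3H}-\frac{e(H-e)}H&\le2+\frac4H&&\text{if $h=2$ and the edges from $r$ end $e$ steps apart.}\label{eq:two}
\end{align}

A hole is \textit{attached} to a face $S$ if one of its components lies in $S$.

\begin{lemma}\label{le:hole}
Every non-spherical face $S$ has an attached hole. If $R$ is attached to $S$, then $o$ lies in a component $R_0$ of $R$, and
\[
R\setminus R_0\subset S,\qquad K_S\subset\spn R_0 .
\]
If two roots of $S$ are joined by more than one edge, then $A_1^{24}$ or $A_2^{12}$ is attached to $S$.
\end{lemma}

\begin{proof}
A non-spherical diagram without multiple edges contains an affine diagram, and a double edge is $A_1$. Suppose that $\lambda,\mu\in S$ are joined by at least three edges. Their Euclidean product is then $-1$, $-2$ or $-4$. In the last two cases their midpoint is half a shortest vector or $0$. It is thus an interior point of $C$, which is impossible.

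In the first case $\nu=\lambda+\mu$ has norm $6$. The set $\{0,\nu\}^\perp$ is the face on which the Euclidean product with $\nu$ takes its maximum $3$. This face is centrally symmetric about $\nu/2$, so it is contained in $S$. Since $\Co_0$ is transitive on vectors of norm $6$, the edge $\{0,\nu\}$ lies in a hole $A_2^{12}$. The other eleven triangles of this hole lie in $S$.

Now let $R$ be attached to $S$ and let $x\in K_S$. Then $o\cdot\delta=x\cdot\delta=0$, so $o\in R$. Every component other than $R_0$ lies in $\Min$. The sum $\sum m_\alpha\,x\cdot\alpha=0$ over such a component has no positive term, so all its terms vanish. Finally, $R\setminus R_0$ has rank $26-|R_0|$, so its orthogonal complement is $\spn R_0$.
\end{proof}

\subsection{The simplices}

We call a non-spherical face \textit{thick} if some attached hole has at least three components, and \textit{thin} otherwise. By Lemma~\ref{le:hole} a face is thick exactly when it contains two disjoint, unjoined affine diagrams. Both have the same sum $\delta$, so a thick face is not a simplex.

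A thin face has no multiple edges. Its affine subdiagrams are among
\begin{equation}\label{eq:list}
A_{12},\ A_{15},\ A_{17},\ D_9,\ D_{12},\ D_{16},\ E_7,\ E_8 .
\end{equation}

\begin{lemma}\label{le:thin}
Let $S$ be a thin face. Choose an affine diagram $R_1\subset S$, preferring type $A$, then type $D$, then $E_7$. Let $R=R_0\cup R_1$ be its hole. Then $S\setminus R$ consists of at most two glue roots, and of at most one if $R_1=E_8$. Moreover, $S$ is a simplex.
\end{lemma}

\begin{proof}
Every $r\in S\setminus R$ is joined to $R_1$, and its height is the sum of the marks of its neighbours in $R_1$. We distinguish three cases.

\textit{Type $A$.} Here $R_1$ has $H\in\{13,16,18\}$ nodes, and every cycle in $S$ has at least $13$ nodes. Two neighbours of $r$ in $R_1$ would give a cycle with at most $11$ nodes, so $r$ is a glue root.

Let two such roots be attached $e\le H/2$ steps apart. They are unjoined, since $e+3<13$. With the shorter arc and its two adjacent nodes they form $D_{e+4}$, so $e\in\{5,8\}$ by \eqref{eq:list}. With the longer arc they form $D_{H-e+4}$. This leaves $(H,e)=(13,5)$ and $(16,8)$. In the second case $S$ contains two unjoined diagrams $E_7$, centred at the points of attachment, which is excluded. No three nodes of a $13$-cycle are pairwise $5$ steps apart. So there are at most two glue roots, and two occur only for $R_1=A_{12}$.

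\textit{Type $D$.} Now $S$ is a forest. By \eqref{eq:list} its degrees are at most $3$, and two nodes of degree $3$ in the same tree have distance $5$, $8$ or $12$. None of these numbers is a sum of two of them. Hence the unique neighbour of $r$ in $R_1$ is a leaf, and $r$ is a glue root. Two such roots at the same end of $R_1$ would give $D_5$ or $E_6$. So there is at most one at each end. If $R_1=D_{16}$ and there are two, then $S$ contains two unjoined diagrams $E_8$, separated by $c_7$, which is excluded.

\textit{Type $E$.} Now $S$ is a forest in which each tree has at most one branch node, of degree $3$. So the roots of $S\setminus R$ are attached to distinct leaves of $R_1$. A root at the leaf of mark $2$ of $E_7$, or at the leaf of mark $3$ of $E_8$, would give $E_6$. A root at the leaf of mark $2$ of $E_8$ would give $E_7$, contrary to the choice of $R_1$. This proves the first assertion.

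\smallskip
The set $S\cap R$ is linearly independent because it omits $o\in R_0$. Adding one glue root keeps it independent, since its height is not zero. Suppose there are two glue roots, joined to the nodes $\ell,\ell'$ of $R_0$. Then $R_0$ is $A_{12}$, $A_{15}$, $A_{17}$ or $D_{12}$. In these cases the code projects injectively to $R_0$, so $\ell\ne\ell'$. It suffices to find $x'\in\spn R_0$ which is orthogonal to $S\cap R_0$ and has different coefficients at $\ell$ and $\ell'$. Indeed, $\delta$ and $x'$ then vanish on $S\cap R$ and are independent on the two glue roots.

If $R_0$ is a cycle, number it $0,\dots,H-1$ starting at $o$, and give node $t$ the coefficient $t$.

Let $R_0=D_{12}$. The two glue roots are unjoined and lie at opposite ends of $R_1$. The word $[c,c]$ has norm $6$, so the difference of their words has entry $v$ on $R_0$. Thus $\ell$ and $\ell'$ are leaves with a common neighbour. If neither lies in $S$, take $x'=\ell-\ell'$.

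Suppose $\ell\in S$, and write $S=S(x)$. The coefficients of $x$ at $\ell$ and $\ell'$ vanish because the glue roots lie in $S$. Hence $x\cdot\ell'=x\cdot\ell=0$. Also $\ell'\in\Min$, since neither $\ell'$ nor the common neighbour is $o$. So $\ell'\in S$. But then $R_1$, the two glue roots, $\ell$ and $\ell'$ contain two unjoined diagrams $E_7$, separated by the middle node of $R_1$. This is excluded.
\end{proof}

\subsection{The regular faces}

Let $0\ne x\in K$ with $S(x)$ non-spherical. For an attached hole we write $x=\sum_{\alpha\in R_0}x_\alpha\alpha$. We call $x$ \textit{regular} if all $x_\alpha\ge0$ for some attached hole, and \textit{irregular} otherwise.

\begin{lemma}\label{le:reg}
Let $x$ be regular. Its expansion is the same for all attached holes. Its support $J$ is connected, contains $o$ and has at least two nodes, and $S(x)=J^\perp\cup T$ with $T\subset J\cap\Min$.

Conversely, for any $J$ and $T$ as in Theorem~\ref{th:all}(b), there is an $x\in K$ which is a positive combination of the nodes of $J$ and has $S(x)=J^\perp\cup T$.
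\end{lemma}

\begin{proof}
Take a nonnegative expansion with support $J$. If $J$ contains a neighbour of $o$, then $x\cdot o=0$ forces $o\in J$. So a component of $J$ which avoids $o$ lies in $\Min$, and it is spherical. The part $x'$ of $x$ on it would satisfy $0<x'^2=x\cdot x'\le0$. Hence $J$ is connected and contains $o$, and $|J|\geq 2$ because $x\cdot o=0$.

A root $r\notin J$ has $x\cdot r\le0$, with equality exactly when $r\in J^\perp$. This gives the form of $S(x)$. If $\delta'$ belongs to another attached hole, then $0=x\cdot\delta'=\sum x_\alpha\,\alpha\cdot\delta'$ has no positive term. So $J$ lies in that hole, within the component of $o$, and the two expansions agree.

For the converse, give the neighbours of $o$ in $J$ the coefficient $1$, and choose $x_o>0$ so that $x\cdot o=0$. The remaining nodes form the spherical diagram $J\cap\Min$. Their coefficients are therefore determined by requiring $x\cdot\alpha=0$ on $T$ and $x\cdot\alpha=-\varepsilon$ on $(J\cap\Min)\setminus T$. For $\varepsilon=0$ they are positive, because each component of $J\cap\Min$ is joined to a neighbour of $o$ and has a positive inverse Gram matrix. They remain positive for small $\varepsilon>0$.
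\end{proof}

\begin{lemma}\label{le:pos}
If $S(x)$ has an attached hole in which $R_0$ is not special, then $x$ is regular.
\end{lemma}

\begin{proof}
Let $\ell$ be any node of $R_0$ if $R_0$ has type $A$, and any leaf otherwise. We claim that some root outside $R$ has $\ell$ as its only neighbour in $R_0$. If $m_\ell=1$, take a glue root. There remain the leaf of mark $2$ in $E_7$ and the leaves of marks $2$ and $3$ in $E_8$. With fundamental weights in Bourbaki's numbering, consider the following vectors $y\in N$.
\[
\begin{array}{c|c|c|l|l|l}
N&H&h&y&y^2&y\cdot\rho\\ \hline
D_{10}E_7^2&18&2&(\omega_3,\omega_2,\omega_2)&3+\frac72+\frac72&24+\frac{49}2+\frac{49}2\\[2pt]
A_{17}E_7&18&2&(\omega_1+\omega_8,\omega_2)&\frac{13}2+\frac72&\frac{97}2+\frac{49}2\\[2pt]
E_8^3&30&2&(\omega_1,\omega_1,\omega_8)&4+4+2&46+46+29\\
D_{16}E_8&30&2&(\omega_6,\omega_1)&6+4&75+46\\
E_8^3&30&3&(\omega_2,\omega_7,\omega_7)&8+6+6&68+57+57\\
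D_{16}E_8&30&3&(\omega_{12},\omega_2)&12+8&114+68
\end{array}
\]
In each row $y^2=2h^2+2$ and $y\cdot\rho=h(2H+1)-1$. So $(y;h,h)$ is a root by (H2). In a component where $y$ is a fundamental weight of mark $h$, this root is joined only to the corresponding node. The weights $\omega_2$ of $E_7$ and $\omega_1,\omega_2$ of $E_8$ belong to the three leaves in question. Together with (H4), this proves the claim.

If $\ell\ne o$, the root just found lies in $\Min$, so $x_\ell\ge0$. Moreover $x\cdot o=0$ makes $x_o$ nonnegative as soon as the other coefficients are. This settles type $A$.

If $R_0$ is a tree, put $u_\alpha=x_\alpha/m_\alpha$. Then
\begin{equation}\label{eq:harm}
x\cdot\alpha=\sum_{\beta\text{ joined to }\alpha}m_\beta(u_\alpha-u_\beta)\qquad(\alpha\in R_0).
\end{equation}
This is at most $0$ when $\alpha$ has distance at least $2$ from $o$. By induction from the leaves, $u_\alpha$ is then at most the value of $u$ at the next node towards $o$. So
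\begin{equation}\label{eq:mono}
u\text{ is non-increasing along every path from a neighbour of $o$ away from $o$.}
\end{equation}
As $u\ge0$ at all leaves other than $o$, we get $u\ge0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}(i)]
By Lemmas~\ref{le:sph} and~\ref{le:thin}, the faces which are not simplices are the thick ones. Let $S$ be thick. Special components occur only in holes with two components, so Lemma~\ref{le:pos} shows that all nonzero vectors of $K_S$ are regular. The vectors in the relative interior of $K_S$ therefore have a common support $J$, and $K_S\subset\spn J$. By Lemma~\ref{le:reg}, $S=J^\perp\cup T$ with $T=S\cap J$, and $J$ does not depend on the hole.

Conversely, let $J$ lie in a hole with at least three components. The vector $x$ of Lemma~\ref{le:reg} shows that $J^\perp\cup T$ is a thick face, and that the procedure above returns $J$ and $T$.

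Near $x$, the cone $K_S$ coincides with the subspace of $\spn J$ orthogonal to $T\cup\{o\}$. The diagram $T\cup\{o\}$ is spherical, so this subspace has dimension $|J|-1-|T|$. Hence $\dim S=25-|J|+|T|$.
\end{proof}

\subsection{The irregular facets}

A facet $S(x)$ is \textit{irregular} if $x$ is. When $R_0$ is a cycle we number it $0,\dots,H-1$, starting at $o$. Then $x\cdot o=0$ means $x_0=(x_1+x_{H-1})/2$, so we only specify $x_t$ for $t\ge1$.

\begin{proposition}\label{pr:irr}
The irregular facets are simplices and form $13$ orbits. They are represented by $S(x)$ for the following $x\in\spn R_0$.
\begin{enumerate}
\item $R_0=A_{15}$, the nodes $t\equiv k+1\pmod 2$ are glued, and
\[x_t=|t-k|-1,\qquad 1\le k\le8.\]
\item $R_0=A_{17}$, the nodes $t\equiv k-1\pmod3$ are glued, and
\[x_t=\max\{t-k,\,2(k-t)\}-2,\qquad k\in\{0,14,15\}.\]
\item $R_0=D_{16}$, $o\in\{p,p'\}$, and
\[x=12(p+p')+\sum_{i=1}^{13}2(13-i)c_i-2q'.\]
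\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be irregular and $S=S(x)$. By Lemma~\ref{le:pos}, $R_0$ is special for every attached hole. So $S$ is thin, hence a simplex, and its affine subdiagrams are of type $D_9$, $E_7$ or $E_8$. Suppose that $S$ is a facet, so $|S|=24$. Choose $R_1$ as in Lemma~\ref{le:thin}.

\smallskip
\textit{The cases $R_0=A_{15}$ and $R_0=A_{17}$.} The sequence $x_1,\dots,x_{H-1}$ is convex, nonnegative at the glued nodes, and negative somewhere. A node $t$ with $2\le t\le H-2$ lies in $S$ exactly when the sequence has no kink at $t$. Suppose there are $\kappa$ kinks, and $\gamma$ zeros at glued nodes. Each such zero contributes one glue root to $S$, so
\[
24=(26-H)+(H-3-\kappa)+\gamma .
\]
Thus $\gamma=\kappa+1$, and $\gamma\le2$ by Lemma~\ref{le:thin}.

If $\kappa=0$, the sequence is linear and vanishes at the first or the last glued node. If $\kappa=1$, it is negative precisely between its two zeros. These are then consecutive glued nodes, and the kink lies between them. Up to scaling and reversal of the numbering, we obtain (1), or the formula in (2) with $0\le k\le15$.

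In the latter case, suppose $1\le k\le13$. Then the nodes $k+1,k+2,k+3$ and the glue root at $k+2$ lie in $S$. This gives a second branch node in the tree containing $R_1=E_7$, hence a subdiagram of type $D$. That contradicts the choice of $R_1$. By (H4), each remaining value of $k$ gives at most one orbit.

\smallskip
\textit{The case $R_0=D_{16}$.} By \eqref{eq:mono}, $x$ is negative at some leaf other than $o$, and this leaf is not glued. By symmetry we may assume it is $q'$.

If $q'\in S$, then $c_{13}\ne o$ and $u_{c_{13}}=u_{q'}<0$. This contradicts \eqref{eq:mono}, applied to a path through $c_{13}$ ending at $p$ or $q$. So $q'\notin S$. Since $S$ contains at most one glue root, it contains at least $14$ of the $17$ nodes of $R_0$. It omits $q'$, $o$ and the neighbours of $o$. Hence $o\in\{p,p',q\}$, the other $14$ nodes lie in $S$, and so does one glue root.

If $o=q$, then \eqref{eq:harm} shows that $u$ is constant outside $q'$. The glue root is the one at $p$, so the constant is $0$. Then $\sigma=x_{q'}<0$, which is impossible.

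So $o\in\{p,p'\}$. Put $b=(u_q-u_{q'})/2$, which is positive. Then \eqref{eq:harm} gives
\[
u_{c_i}=u_q+(13-i)b,\qquad u_p=u_{p'}=u_{c_1}>0 .
\]
The glue root in $S$ must be the one at $q$, so $u_q=0$. This is (3).

\smallskip
\textit{Existence.} Each listed $x$ satisfies the inequalities of $K$ for the roots of height $0$ and $1$, with equality for $24$ of them. We show that $x\cdot r<0$ for every $r\in\Min$ of height $h\ge2$. Here $\sigma$ is the sum of the coefficients of $x$, and one finds
\[
\frac{x^2}{\sigma^2}=
\begin{cases}
\dfrac{14+2j^2}{(47+j^2)^2}\ \text{ with }j=8-k&\text{in (1)},\\[8pt]
\dfrac4{441},\ \dfrac{142}{12321},\ \dfrac{11}{1024}\ \text{ for }k=0,14,15&\text{in (2)},\\[8pt]
\dfrac{14}{7921}&\text{in (3)}.
\end{cases}
\]
The value in (3) is less than $1/480$, so \eqref{eq:cs} covers all $h\ge2$. The values in (1) are at most $1/80<9/608$, because $(j^2-33)^2\ge0$. The values in (2) are less than $1/84$. So \eqref{eq:cs} covers $h\ge3$ in these two cases.

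Let $h=2$ in (1) or (2), and let the edges from $r$ end at the nodes $t,t'\neq0$. Then $x\cdot r=-x_t-x_{t'}$. Since $x_t\ge|t-k|-2$, the inequality $x\cdot r\ge0$ would force $|t-t'|\le4$. This contradicts \eqref{eq:two}, because $37/16>2+4/16$ and $155/54>2+4/18$.

Thus $x\in K$. It is irregular by Lemma~\ref{le:reg}, so $S(x)$ is a simplex. Having $24$ vertices, it is a facet.

The twelve values of $x^2/\sigma^2$ are distinct, so it remains to separate the two facets in (3). Their diagram consists of an isolated node and an $E_8$ whose long arm is extended by $14$ nodes. It contains only one $E_8$, so an equivalence would carry one hole to the other. But $o$ is glued in one case and not in the other.
\end{proof}

By \eqref{eq:norm}, the cases $k=2,7,8$ of (1) have norms $13864/6889$, $289/144$ and $4432/2209$, and case (3) has norm $15856/7921$. These agree with rows 24, 42, 44, 61 and 62 of \cite[Table 2]{DSV}.

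\begin{proof}[Proof of Theorem~\ref{th:all}]
The sets in (a), (b) and (c) are faces by Lemma~\ref{le:sph}, Lemma~\ref{le:reg} and Proposition~\ref{pr:irr}. Conversely, let $S=S(x)$ be a non-spherical face. If $x$ is regular, then (b) holds. Otherwise $x$ has a negative coefficient, and hence so does some extreme ray of $K_S\subset\spn R_0$. That ray defines an irregular facet containing $S$.
\end{proof}

\section{Counting techniques}\label{sec:count}

Call a connected diagram $J$ with $|J|\ge2$ \textit{admissible} if it lies in one of the $16$ holes with at least three components. By (H1) and (H4), the affine admissible diagrams form $22$ orbits under $\Co_\infty$:
\[
A_1,\dots,A_9,\ A_{11},\ D_5,\ D_7,\ D_8,\ D_{10},\ E_7,\ E_8,\quad\text{and two orbits each of }D_4,\ D_6,\ E_6 .
\]
The spherical admissible diagrams are their proper connected subdiagrams with at least two nodes. They have $20$ types: $a_2,\dots,a_{11}$, $d_4,\dots,d_{10}$, $e_6,e_7,e_8$.

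Transitivity results for such diagrams go back to \cite[Chapter 28]{CS} and \cite{B87}. We derive the one we need from \cite[Theorem 2]{DSV}, which states that exactly $68$ orbits of vertices of $C^*$ are not vertices of the Voronoi cell.

\begin{lemma}\label{le:trans}
Every isomorphism between two spherical admissible diagrams is induced by an element of $\Co_\infty$.
\end{lemma}

\begin{proof}
The covering radius of $\Lambda$ is $\sqrt2$. So by \eqref{eq:norm} there are at most $68$ orbits of facets $S(x)$ with $x^2>0$. We exhibit $68$ of them.

Proposition~\ref{pr:irr} gives $13$. Next, take a spherical admissible $J$ with $o$ at a leaf, and put $T=J\cap\Min$. By Theorem~\ref{th:count}(i) this gives a facet which determines $(J,o)$. Up to isomorphism there are $10$ such pairs of type $a$, $13$ of type $d$ and $8$ of type $e$. This gives at least $31$ orbits.

Further facets come from the following diagrams $J$, which lie in holes $R_0\cup R_1$ with two components. In a cycle, $\bullet$ denotes a glued node and $\circ$ any other node.
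\[
\begin{array}{c|l|c|c@{\qquad}c|l|c|c}
R_0&R_0\setminus J&J&\text{orbits}&R_0&R_0\setminus J&J&\text{orbits}\\ \hline
A_{12}&{\bullet}{\bullet}&a_{11}&1&A_{17}&{\bullet}{\circ}{\circ}{\bullet}{\circ}&a_{13}&2\\
A_{12}&{\bullet}&a_{12}&1&D_{12}&q,q'&d_{11}&2\\
A_{15}&{\bullet}&a_{15}&1&D_{12}&q&d_{12}&3\\
A_{15}&{\bullet}{\circ}{\bullet}&a_{13}&1&D_{16}&q&d_{16}&3\\
A_{15}&{\bullet}{\circ}{\bullet}{\circ}&a_{12}&2&D_{16}&c_{13},q,q'&d_{14}&3\\
A_{17}&{\bullet}&a_{17}&1&D_{16}&c_{12},c_{13},q,q'&d_{13}&3\\
A_{17}&{\bullet}{\circ}{\circ}{\bullet}&a_{14}&1&&&&
\end{array}
\]
In each case $J^\perp$ contains $R_1$, the nodes of $R_0\setminus J$ not joined to $J$, and the glue roots at the glued nodes of $R_0\setminus J$. These are $26-|J|$ roots. For $a_{11}$ they are independent, because $R_1$ is orthogonal to $\spn R_0$ and the two glue roots are joined to different nodes of $R_0$. In the other cases $J$ is too large to be admissible, so $J^\perp$ is thin by Lemma~\ref{le:reg}. Its roots are then independent and orthogonal to $J$, so it consists of exactly those listed.

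Placing $o$ at a leaf of $J$ and taking $T=J\cap\Min$ therefore gives a facet. By Lemma~\ref{le:reg} this facet determines $(J,o)$. We now check that the last column is a lower bound for the number of new orbits.

\begin{itemize}
\item For the $a_{11}$ in the table, $J^\perp$ contains a cycle. An admissible $a_{11}$ lies in $A_{11}\subset A_{11}D_7E_6$. By \eqref{eq:one}, its $J^\perp$ consists of $D_7E_6$ and one glue root, which is a tree.
\item Of the two entries $a_{12}$, only the first has a cycle in $J^\perp$. Of the two entries $a_{13}$, only the first has a $D_9$ in $J^\perp$. Here we use that the words $[2,1]$ and $[3,1]$ have norm $4$.
\item For $d_{11}$ there are two kinds of leaves. In every other entry with more than one orbit, $R_1$ is the only subdiagram of its type in $J^\perp$. So an element of $\Co_\infty$ preserving $J$ preserves the hole and $R_0\setminus J$. By (H4) it acts trivially on $R_0$. Hence different leaves of $J$ give different orbits.
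\end{itemize}

The table thus contributes at least $24$ orbits, and $13+31+24=68$. Consequently each of the $31$ isomorphism types of admissible pairs $(J,o)$ is a single orbit.

If $J\ne d_4$, then $J$ has a leaf which is fixed by no nontrivial automorphism, and the lemma follows. The admissible diagrams $d_4$ form one orbit, and (H4) for $D_4^6$ shows that all their automorphisms are induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}(ii)]
By part (i), we have to count the $\Co_\infty$-orbits of triples $(J,o,T)$. Here $J$ is admissible, $o$ is any node of $J$, and $T\subset J$ avoids $o$ and its neighbours.

There are $22+20$ orbits of diagrams $J$. By (H4) and Lemma~\ref{le:trans}, the stabilizer of $J$ induces its full automorphism group. The one exception is $D_8$, where it induces the Klein four-group.

Give a triple the weight $z^{|J|-1-|T|}$, so that $z^c$ stands for a face of dimension $24-c$. For each orbit of nodes $o$, the neighbours of $o$ contribute the factor $z^{\deg o}$. The subsets of the remaining nodes are then counted modulo the stabilizer of $o$. Table~\ref{tab:poly} lists the resulting polynomials, with one term for each kind of node. Table~\ref{tab:sum} lists their sums over the $42$ orbits of diagrams. Its last row is the assertion.
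\end{proof}

\begin{table}[ht]
\[
\begin{array}{l|l}
J&\text{orbits of }(o,T)\\ \hline
a_k&zP^{k-2}+\lfloor\frac{k-2}2\rfloor z^2P^{k-3}+[k\text{ odd}]\,z^2B_{k-3}\\[2pt]
d_4&zW+z^3\\
d_k,\ k\ge5&zP^{k-2}+zP^{k-4}W+(k-4)z^2P^{k-5}W+z^3P^{k-4}\\
e_6&zP^4+zB_4+z^2P^3+z^3W\\
e_k,\ k=7,8&3zP^{k-2}+(k-4)z^2P^{k-3}+z^3P^{k-4}\\
A_1&z\\
A_n,\ n\ge2&z^2B_{n-2}\\
D_4&zPQ+z^4\\
D_n,\ n=5,6,7,10&zP^{n-3}W+z^3P^{n-5}W+\lfloor\frac{n-5}2\rfloor z^2P^{n-6}W^2\\[2pt]
&\quad+\,[n\text{ even}]\,\frac12z^2\bigl(F_n(z)^2+F_n(z^2)\bigr)\\[2pt]
D_8&zP^7+z^3P^3W+z^2P^2B_4+\frac14z^2(P^6+P^2Q^2+2Q^3)\\[2pt]
E_6&zPB_4+z^2B_4+z^3PQ\\
E_7&zP^6+zB_6+2z^2P^5+z^3B_4\\
E_8&3zP^7+5z^2P^6+z^3P^5
\end{array}
\]
\caption{Counting polynomials. Here $P=1+z$, $Q=1+z^2$, $W=1+z+z^2$ and $F_n=P^{(n-6)/2}W$. The polynomial $B_m=\frac12(P^m+P^{m-2\lfloor m/2\rfloor}Q^{\lfloor m/2\rfloor})$ counts the subsets of a path with $m$ nodes up to reversal. A bracket is $1$ if its condition holds and $0$ otherwise.}
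\label{tab:poly}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|rrrrrrrrrrr|r}
\dim&13&14&15&16&17&18&19&20&21&22&23&\text{total}\\ \hline
a&0&6&50&205&480&740&756&530&240&70&10&3087\\
d&0&0&9&65&211&406&511&434&244&82&13&1975\\
e&0&0&0&0&8&49&125&165&123&47&8&525\\
A&1&5&21&49&82&98&82&54&21&9&1&423\\
D&0&5&29&93&183&268&278&219&113&41&8&1237\\
E&0&0&0&9&61&175&275&259&147&45&7&978\\ \hline
\text{all}&1&16&109&421&1025&1736&2027&1661&888&294&47&8225
\end{array}
\]
\caption{Orbits of faces which are not simplices, by the type of $J$.}
\label{tab:sum}
\end{table}

\begin{thebibliography}{9}

\bibitem{BBCGKS} B.~Ballinger, G.~Blekherman, H.~Cohn, N.~Giansiracusa, E.~Kelly, A.~Sch\"urmann, \textit{Experimental study of energy-minimizing point configurations on spheres}, Experiment. Math. 18 (2009), 257--283.

\bibitem{B85} R.~E.~Borcherds, \textit{The Leech lattice}, Proc. Roy. Soc. London Ser. A 398 (1985), 365--376.

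\bibitem{B87} R.~E.~Borcherds, \textit{Automorphism groups of Lorentzian lattices}, J. Algebra 111 (1987), 133--153.

\bibitem{BBDHSS} S.~V.~Borodachov, P.~G.~Boyvalenkov, P.~D.~Dragnev, D.~P.~Hardin, E.~B.~Saff, M.~M.~Stoyanova, \textit{Universal polar dual pairs of spherical codes found in $E_8$ and the Leech lattice}, arXiv:2512.25037.

\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, \textit{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.

\bibitem{DSV} M.~Dutour Sikiri\'c, A.~Sch\"urmann, F.~Vallentin, \textit{The contact polytope of the Leech lattice}, Discrete Comput. Geom. 44 (2010), 904--911; complete version with tables, arXiv:0906.1427.

\bibitem{Sh} I.~Shimada, \textit{A note on construction of the Leech lattice}, arXiv:2311.18309.

\bibitem{V} E.~B.~Vinberg, \textit{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), 31--75.

\end{thebibliography}

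\end{document}
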